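\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rhc}{r_{\mathrm{hc}}}
\newcommand{\es}{e_{\mathrm{surf}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the distribution of cracks]{A short proof of the distribution of cracks\\ in a chain of atoms at low temperature}
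\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jansen, K\"onig, Schmidt and Theil showed that a stretched chain of $N$ atoms, with nearest and next-nearest neighbor interactions of Lennard-Jones type, breaks at low temperature $1/\beta$ into about $N\exp(-\beta\es/2)$ clusters. The cluster sizes are nearly geometric and the crack lengths nearly exponential. We give a short, self-contained proof of their theorem and of the accompanying asymptotics of the free energy and the pressure.

A Gaussian limit of one transfer operator determines the weight of a cluster. A geometric series then gives the free energy, concavity gives the pressure, and Markov's inequality gives the deviation estimates. The estimate for crack lengths was stated in a norm in which it cannot hold, and we prove it in corrected form.

\medskip
\noindent\emph{Keywords}: Chain of atoms; fracture; low temperature; transfer operator; generating functions.

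\medskip
\noindent\emph{Mathematics Subject Classification (2020)}: 82B21, 74R10, 60F10.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A solid that is stretched far enough breaks, and one would like to derive the pattern of cracks from the forces between atoms. For a chain of atoms on a line this can be done. At zero temperature, Lennard-Jones chains have periodic ground states \cite{GR79}. An overstretched chain opens a crack at the price of a surface energy, which involves boundary layers as soon as next-nearest neighbors interact \cite{BC07,SSZ11}.

At positive temperature, entropy favors many cracks. If only nearest neighbors interact, the spacings are independent at constant pressure \cite{Tak42} and cluster sizes can be computed explicitly, see \cite{LBP17}. For longer ranges, transfer operators and Markov chains describe the system at each fixed temperature \cite{Rue69,CHJ26}. The low-temperature limit was analyzed by Jansen, K\"onig, Schmidt and Theil, for compressed chains in \cite{JKST1} and for stretched chains in \cite{JKST2}.

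The main theorem of \cite{JKST2} concerns $N$ atoms with nearest and next-nearest neighbor interactions, whose mean spacing $\ell$ exceeds the ground state spacing $a$. Let first $N$ and then the inverse temperature $\beta$ tend to infinity, and put $\eps=\exp(-\beta\es^{(R)}(\beta)/2)$, where $\es^{(R)}(\beta)$ is a surface free energy. Then (i) there are about $N\eps\sqrt{\ell-a}$ cracks, (ii) the number of atoms between consecutive cracks is nearly geometric, and (iii) the crack lengths are nearly exponential with mean $\sqrt{\ell-a}/\eps$.

The difficulty is that $\eps$ is exponentially small in $\beta$, and the free energy is needed up to errors that are smaller still. The proof in \cite{JKST2}, the only one we know of, maps the chain to a lattice gas of defects and develops renewal theory and large deviations principles for that gas. It finds the pressure from a separate analysis of the length of the chain. It also relies on results of \cite{JKST1} on infinite-volume Gibbs measures, their large deviations and their decay of correlations.

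We give a proof that needs none of these tools. It rests on three observations.
\begin{enumerate}
\item Spectral information is needed for one operator only, the transfer operator of an unbroken chain at zero pressure, and it follows from dominated convergence. The effect of the pressure on a cluster is controlled by a pointwise energy bound.
\item The pressure need not be computed from the length of the chain. On the scale $\eps$ the Gibbs free energy has an explicit limit, and the pressure is the maximizer of a concave function.
\item The geometric series that gives this limit also bounds exponential moments of sums over clusters and cracks. All deviation estimates then follow from Markov's inequality.
\end{enumerate}

Several ingredients are borrowed. The decomposition into clusters and cracks, the comparison with an ideal gas of defects, and the role of the inequality $\es<2|e_0|$ are from \cite{JKST2}. The Gaussian approximation of a transfer operator is a standard semiclassical device \cite{Hel02}. In \cite{JKST1}, perturbation theory for the transfer operator gives a uniform spectral gap at positive pressure, and Lemma~\ref{lem:gap} is the simple case of that idea which we need. Our energy estimates combine the three-atom energy of \cite{BC07} with the localization and convexity arguments of \cite{GR79,JKST1}. Summing over alternating segments by a geometric series is the necklace method, see \cite{Fis84}.

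One correction to the statement is unavoidable. In \cite{JKST2}, assertion (iii) is formulated with the total variation distance between an empirical measure and a continuous law, and this distance always equals one. We prove (iii), with the asserted rate, for total variation along an arbitrary countable partition; see Remark~\ref{rem:tv}. Statements and numbers from \cite{JKST1,JKST2} are quoted from the arXiv versions.

Section~\ref{sec:model} presents the model and the results, and Section~\ref{sec:ingredients} collects standard tools and explains the scaling. Section~\ref{sec:cluster} treats a single cluster, Section~\ref{sec:pressure} the constant-pressure ensemble, and Section~\ref{sec:canonical} the canonical ensemble.

\section{Model and main results}\label{sec:model}

\subsection{Model}
A chain of $N$ atoms is described by its spacings $z=(z_1,\dots,z_{N-1})\in\R_+^{N-1}$. Given a pair potential $v$, its energy is
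\[
U_N(z)=\sum_{j=1}^{N-1}v(z_j)+\sum_{j=1}^{N-2}v(z_j+z_{j+1}),\qquad U_1=0 .
\]
For a chain of length $L$ we put $z_{N-1}=L-z_1-\dots-z_{N-2}$ and
\[
Z_N(\beta,L)=\int_{\R_+^{N-2}}\e^{-\beta U_N(z)}\,\one_{\{z_1+\dots+z_{N-2}\le L\}}\dd z_1\cdots\dd z_{N-2}.
\]
The normalized integrand defines the canonical Gibbs measure $\P^{(\beta)}_{N,L}$. The free energy per particle and the pressure are
\[
f(\beta,\ell)=-\lim_{N\to\infty}\frac1{\beta N}\log Z_N(\beta,\ell N),\qquad p(\beta,\ell)=-\frac{\partial f}{\partial\ell}(\beta,\ell).
\]

Fix a threshold $R$ and call a spacing $z_j\ge R$ a \emph{crack}. The cracks cut the chain into $M_N$ \emph{clusters}. Let $k_1,\dots,k_{M_N}$ be the numbers of atoms in the clusters and $R+y_1,\dots,R+y_{M_N-1}$ the lengths of the cracks. We study the empirical measures
\[
\nu_N=\frac1{M_N}\sum_{i=1}^{M_N}\delta_{k_i},\qquad \widehat\nu_N=\frac1{M_N-1}\sum_{i=1}^{M_N-1}\delta_{y_i},
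\]
with $\widehat\nu_N=\delta_0$, say, if there is no crack.

\subsection{Assumptions}
The conditions on $v$ are those of \cite{JKST2}.

\begin{assumption}[on the potential]\label{ass:v}
There are constants $0<\rhc<z_{\min}<z_{\max}<2z_{\min}$, $\alpha_1,\alpha_2>0$ and $s>2$ such that $v=\infty$ on $(0,\rhc]$, $v\in C^2((\rhc,\infty))$, and:
\begin{itemize}
\item[(i)] $v$ decreases up to its unique minimizer $z_{\max}$, where it is negative, and beyond $z_{\max}$ it increases and stays non-positive;
\item[(ii)] $v(z)\ge-\alpha_1z^{-s}$ everywhere, and $v(z)+v(z_{\max})>2\alpha_1\sum_{n\ge2}(nz)^{-s}$ if $z<z_{\min}$;
\item[(iii)] $v''$ decreases on $[z_{\min},z_{\max}]$, while on $[2z_{\min},\infty)$ it increases and is non-positive;
\item[(iv)] $v''(z)\ge-\alpha_2z^{-s-2}$ for $z>\rhc$, and $v''(z_{\max})+\sum_{n\ge2}n^2v''(nz_{\min})>0$;
\item[(v)] $v(r)\to\infty$ as $r\searrow\rhc$;
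\item[(vi)] $v\le0$ on $[2\rhc,\infty)$.
\end{itemize}
\end{assumption}

The Cauchy-Born density $W(r)=v(r)+v(2r)$ has a unique minimizer $a$ (Lemma~\ref{lem:H}). With $E_N=\inf U_N$, the bulk and surface energies are
\[
e_0=W(a)<0,\qquad \es=\lim_{N\to\infty}(E_N-Ne_0).
\]
The limit exists by \cite[Theorem~2.2]{JKST1}. Our proofs do not depend on this, as they work equally well with the lower limit. For $r\ge z_{\max}$ let
\[
\kappa(r)=-v(r)-2v(r+\rhc).
\]
This function is decreasing and satisfies $0\le\kappa(r)\le3\alpha_1r^{-s}$. If all spacings exceed $\rhc$ and $z_j\ge z_{\max}$, then the terms of $U_N$ that contain $z_j$ are non-positive and their sum is at least $-\kappa(z_j)$.

\begin{assumption}[on the threshold]\label{ass:R}
$R\ge z_{\max}$ and $\kappa(R)<\es/2$.
\end{assumption}

This covers every threshold admitted in \cite{JKST2}. There one requires $R\ge z_{\max}$ and either $R\ge\sup\operatorname{supp}v$ or $C/R^{s-2}<\es/2$, where $-C/r^{s-2}$ is a lower bound for the total interaction across any crack of length $r$. In the first case $\kappa(R)=0$, while $\es>0$ by Lemma~\ref{lem:energy}. In the second case $\kappa(R)\le C/R^{s-2}$, as one sees by letting the two spacings next to a crack of length $R$ decrease to $\rhc$.

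Both assumptions are in force from now on.

\subsection{Results}
The partition function of a cluster of $k$ atoms at zero pressure is
\[
Q_k^{(R)}=\int_{[0,R]^{k-1}}\e^{-\beta U_k(z)}\dd z,\qquad Q_1^{(R)}=1 .
\]
The next proposition defines the quantities that appear in the theorems. It is the case $p=0$ of \cite[Proposition~2.1]{JKST2}, and we prove it in Section~\ref{sec:transfer}.

\begin{prop}\label{prop:surf}
For each $\beta>0$ there are numbers $e_0^{(R)}(\beta)$ and $\es^{(R)}(\beta)$ such that
\[
-\frac1\beta\log Q_k^{(R)}=k\,e_0^{(R)}(\beta)+\es^{(R)}(\beta)+o(1)\qquad(k\to\infty).
\]
As $\beta\to\infty$ they converge to $e_0$ and $\es$, respectively.
\end{prop}

Throughout we abbreviate
\[
\eps=\exp\bigl(-\beta\es^{(R)}(\beta)/2\bigr).
\]

\begin{theorem}[{Free energy and pressure, \cite[Theorem~2.2]{JKST2}}]\label{thm:fe}
As $\beta\to\infty$, the following holds.
\begin{itemize}
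\item[(a)] There is $\ell^*<a$ such that $f(\beta,\ell)\to W(\ell)>e_0$ and $p(\beta,\ell)\to-W'(\ell)>0$ for $\ell\in(\ell^*,a)$.
\item[(b)] For $\ell>a$,
\[
f(\beta,\ell)=e_0^{(R)}(\beta)-\frac{2\eps}\beta\sqrt{\ell-a}\,(1+o(1)),\qquad \beta p(\beta,\ell)=\frac{\eps}{\sqrt{\ell-a}}\,(1+o(1)).
\]
\end{itemize}
\end{theorem}

For $\ell>a$ put
\[
q=q_{\beta,\ell}=\frac{\eps^2}{\beta p(\beta,\ell)}=\eps\sqrt{\ell-a}\,(1+o(1)).
\]
Let $\gamma=\mathrm{Geom}(\frac q{1+q})$ be the law on $\N$ with weights $q(1+q)^{-k}$, and let $\widehat\gamma=\mathrm{Exp}(\beta p(\beta,\ell))$. For probability measures write $\|\pi-\pi'\|_{\mathrm{TV}}=\sup_A|\pi(A)-\pi'(A)|$. Given a countable Borel partition $\mathcal P$, let $\|\pi-\pi'\|_{\mathcal P}$ be the same supremum taken over all unions $A$ of cells of $\mathcal P$.

\begin{theorem}[{Distribution of cracks, cf.\ \cite[Theorem~2.3]{JKST2}}]\label{thm:main}
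Fix $\ell>a$ and $\delta\in(0,1]$. There is $\beta_0(\delta)$ such that for all $\beta\ge\beta_0(\delta)$ and all countable Borel partitions $\mathcal P$ of $[0,\infty)$,
\begin{align}
\limsup_{N\to\infty}\frac1N\log\P^{(\beta)}_{N,\ell N}\Bigl(\Bigl|\frac{M_N}N-q\Bigr|\ge q\delta\Bigr)&\le-\frac{q\delta^2}{20},\label{eq:main1}\\
\limsup_{N\to\infty}\frac1N\log\P^{(\beta)}_{N,\ell N}\bigl(\|\nu_N-\gamma\|_{\mathrm{TV}}\ge\delta\bigr)&\le-\frac{q\delta^2}{20},\label{eq:main2}\\
\limsup_{N\to\infty}\frac1N\log\P^{(\beta)}_{N,\ell N}\bigl(\|\widehat\nu_N-\widehat\gamma\|_{\mathcal P}\ge\delta\bigr)&\le-\frac{q\delta^2}{20}.\label{eq:main3}
\end{align}
The same bound holds for $\sup_A\P^{(\beta)}_{N,\ell N}(|\widehat\nu_N(A)-\widehat\gamma(A)|\ge\delta)$, where $A$ runs over all Borel sets.
\end{theorem}

In \cite{JKST2} the estimates are written with a threshold $\delta^{(1)}_\beta\to0$ and right-hand side $-q\delta^{(2)}_\beta$, where $0<\delta^{(2)}_\beta\to0$. To obtain that form, choose $\beta_n\ge\beta_0(1/n)$ increasing to infinity, and set $\delta^{(1)}_\beta=1/n$ and $\delta^{(2)}_\beta=1/(20n^2)$ for $\beta\in[\beta_n,\beta_{n+1})$.

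\begin{remark}\label{rem:tv}
The third estimate of \cite[Theorem~2.3]{JKST2} has $\|\cdot\|_{\mathrm{TV}}$ in place of $\|\cdot\|_{\mathcal P}$. Read literally it is false: $\widehat\nu_N$ is carried by a finite set and $\widehat\gamma$ has no atoms, so $\|\widehat\nu_N-\widehat\gamma\|_{\mathrm{TV}}=1$. Theorem~\ref{thm:main} contains two replacements.

In \eqref{eq:main3} the partition may be arbitrarily fine and may depend on $\beta$. Intervals of $\widehat\gamma$-mass at most $\delta$ give the same bound for the event that the two distribution functions differ somewhere by $2\delta$.

The last sentence of the theorem keeps all Borel sets and moves the supremum outside the probability. It implies that the law of the excess length $y_i$ of a uniformly chosen crack is, as $N\to\infty$, within $\delta$ of $\widehat\gamma$ in total variation.
\end{remark}

\section{Proof ingredients and heuristics}\label{sec:ingredients}

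\subsection{Positive kernels}
We use two textbook facts.
\begin{itemize}
\item[(PF)] Let $T$ be an integral operator on $L^2$ of an interval, with a symmetric, square integrable, strictly positive kernel. Then $\|T\|$ is a simple eigenvalue with a strictly positive eigenfunction, and on the orthogonal complement of this eigenfunction $T$ has norm less than $\|T\|$. This is the Perron-Frobenius-Jentzsch theorem; apply \cite[Theorem~XIII.43]{RS78} to the compact operator $T^2$.
\item[(PT)] If compact self-adjoint operators converge in norm, then their ordered eigenvalues converge, and so do the spectral projections belonging to a simple non-zero eigenvalue of the limit. In an analytic family, such an eigenvalue is analytic \cite[Sections~IV.3 and~VII.1]{Kat76}.
\end{itemize}

\subsection{Equivalence of ensembles}
For $p>0$, the constant-pressure partition function and the Gibbs free energy are
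\[
Q_N(\beta,p)=\int_{\R_+^{N-1}}\e^{-\beta[U_N(z)+p\sum_jz_j]}\dd z,\qquad g(\beta,p)=-\lim_{N\to\infty}\frac1{\beta N}\log Q_N(\beta,p).
\]
The following statement at fixed temperature is classical, see \cite[Section~5.6]{Rue69}. For completeness, Appendix~\ref{app} proves it for the present model.

\begin{lemma}\label{lem:equiv}
Fix $\beta>0$. The limit $g(\beta,p)$ exists and is concave in $p>0$. For $\ell>\rhc$ the limit $f(\beta,\ell)$ exists, is convex and differentiable in $\ell$, and
\[
f(\beta,\ell)=\max_{p>0}\bigl(g(\beta,p)-p\ell\bigr).
\]
The unique maximizer is $p(\beta,\ell)$.
\end{lemma}

To pass between the ensembles we remove the last atom. With $z'=(z_1,\dots,z_{N-2})$, Assumption~\ref{ass:v}(i) gives
\begin{equation}\label{eq:last}
U_N(z)\ge U_{N-1}(z')+2v(z_{\max}),\qquad\text{and}\qquad U_N(z)\le U_{N-1}(z')\ \text{ if }z_{N-1}\ge z_{\max}.
\end{equation}

\subsection{The scale $\eps$}
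This subsection is for orientation only. Take $\beta p=\sigma\eps$ with $\sigma>0$ fixed. Once the bulk terms are divided out, a long cluster has weight about $\eps^2$, and a crack has weight about $1/(\sigma\eps)$. Give each atom a further weight $\e^{-\tau\eps}$ and sum over the cluster size. A cluster and a crack together then weigh $\eps^2\cdot(\tau\eps)^{-1}\cdot(\sigma\eps)^{-1}=1/(\sigma\tau)$. So the sum over all chains converges if $\tau>1/\sigma$ and diverges if $\tau<1/\sigma$, which means that cracks contribute $-\eps/\sigma$ to $\beta g$. The Legendre transform leads to
\[
\max_{\sigma>0}\Bigl(-\frac1\sigma-\sigma(\ell-a)\Bigr)=-2\sqrt{\ell-a},
\]
attained at $\sigma=1/\sqrt{\ell-a}$. These are the constants in Theorem~\ref{thm:fe}(b).

\section{A single cluster}\label{sec:cluster}

\subsection{Energy estimates}
For $x,y>\rhc$ and $p\ge0$ set
\[
H(x,y)=\tfrac12v(x)+\tfrac12v(y)+v(x+y),\qquad H_p(x,y)=H(x,y)+\tfrac p2(x+y).
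\]
Then $H(r,r)=W(r)$. For $k\ge2$ and spacings larger than $\rhc$,
\begin{equation}\label{eq:UH}
U_k(z)=\tfrac12v(z_1)+\sum_{j=1}^{k-2}H(z_j,z_{j+1})+\tfrac12v(z_{k-1})\ \ge\ \sum_{j=1}^{k-2}H(z_j,z_{j+1})+H(z_{k-1},z_1),
\end{equation}
because $v(z_{k-1}+z_1)\le0$ by Assumption~\ref{ass:v}(vi). Let $p^*=|v(z_{\max})|/z_{\max}$.

\begin{lemma}\label{lem:H}
The Hessian of $H$ is positive definite on $[z_{\min},z_{\max}]^2$. For $0\le p<p^*$, the function $H_p$ has a unique global minimizer, and it has the form $(r,r)$ with $r\in(z_{\min},z_{\max}]$. In particular $W$ has a unique minimizer $a\in(z_{\min},z_{\max}]$, and $\min H=e_0\le v(z_{\max})$. Moreover, for some $c>0$,
\begin{equation}\label{eq:quad}
H(x,y)\ge e_0+c(x-a)^2+c(y-a)^2\qquad\text{for }x,y\in(\rhc,R].
\end{equation}
\end{lemma}

\begin{proof}
On the square, Assumption~\ref{ass:v}(iii) gives
\[
\tfrac12v''(x)\xi^2+\tfrac12v''(y)\zeta^2+v''(x+y)(\xi+\zeta)^2\ge\tfrac12\bigl(v''(z_{\max})+4v''(2z_{\min})\bigr)(\xi^2+\zeta^2),
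\]
and the constant is positive by (iii) and (iv). Being strictly convex and symmetric, $H_p$ has a unique minimizer in the square, which lies on the diagonal. The minimum is at most $H_p(z_{\max},z_{\max})\le v(z_{\max})+pz_{\max}<0$.

If $x\le y$ and $x\le z_{\min}$, then (ii) gives $H_p(x,y)\ge\frac12(v(x)+v(z_{\max}))-\alpha_1(2x)^{-s}\ge0$. If a coordinate exceeds $z_{\max}$, then by (i) replacing it with $z_{\max}$ strictly lowers $H_p$. So the minimizer in the square is the unique global one, and $r\ne z_{\min}$.

Finally, \eqref{eq:quad} holds near $(a,a)$ by Taylor's formula, on the rest of $[z_{\min},R]^2$ by compactness, and elsewhere because there $H\ge0>e_0$.
\end{proof}

By \eqref{eq:UH} and \eqref{eq:quad}, for all $k\ge1$,
\begin{equation}\label{eq:coercive}
U_k(z)\ge(k-1)e_0+c\sum_{j=1}^{k-1}(z_j-a)^2\qquad\text{on }(0,R]^{k-1}.
\end{equation}

\begin{lemma}\label{lem:energy}
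We have $|e_0|\le\es<2|e_0|$ and $a<R$. There are configurations $z^{(k)}\in(\rhc,z_{\max}]^{k-1}$, each with one coordinate equal to $a$, such that $U_k(z^{(k)})-E_k\to0$ as $k\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:UH},
\[
(k-1)e_0\le E_k\le U_k(a,\dots,a)=(k-2)e_0+v(a).
\]
Here $v(a)=e_0-v(2a)\le v(z_{\max})-v(2a)<0$, since $2a>z_{\max}$. This gives the bounds on $\es$. Next, $-W(R)\le\kappa(R)<\es/2<-W(a)$, so $R\ne a$. As $a\le z_{\max}\le R$, we get $a<R$.

Lowering a spacing to $z_{\max}$ does not increase $U_k$. Hence there is $z\in(\rhc,z_{\max}]^{k-1}$ with $U_k(z)\le E_k+1/k$. By \eqref{eq:coercive} and the upper bound on $E_k$, some $j$ has $(z_j-a)^2=O(1/k)$. Replace $z_j$ by $a$. This changes at most three terms of $U_k$, each by $o(1)$, because their arguments stay in a compact subset of $(\rhc,\infty)$.
\end{proof}

\subsection{Transfer operator}\label{sec:transfer}
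Let $K$ be the operator on $L^2((\rhc,R])$ with kernel $\e^{-\beta H(x,y)}$, and let $\phi=\e^{-\beta v/2}$. By the identity in \eqref{eq:UH},
\begin{equation}\label{eq:QK}
Q_k^{(R)}=\la\phi,K^{k-2}\phi\ra\qquad(k\ge2).
\end{equation}
Let $\lambda=\|K\|$, and let $\psi>0$ be the normalized eigenfunction given by (PF). Then $\lambda^{-k}Q_k^{(R)}\to\lambda^{-2}\la\phi,\psi\ra^2$ as $k\to\infty$. This is the expansion in Proposition~\ref{prop:surf}, with
\begin{equation}\label{eq:identify}
\lambda=\e^{-\beta e_0^{(R)}(\beta)},\qquad\eps=\la\phi,\psi\ra/\lambda .
\end{equation}

\begin{lemma}\label{lem:gap}
As $\beta\to\infty$, the quantities $\sqrt\beta\,\e^{\beta e_0}\lambda$ and $\beta^{1/4}\int_{|x-a|\le\beta^{-1/2}}\psi(x)\dd x$ have finite positive limits. There is $\theta<1$ such that, for large $\beta$, the norm of $K$ on $\psi^\perp$ is at most $\theta\lambda$.
\end{lemma}

\begin{proof}
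Substitute $x=a+\xi/\sqrt\beta$ and extend functions by zero. This isometry into $L^2(\R)$ turns $\psi$ into $\psi_\beta(\xi)=\beta^{-1/4}\psi(a+\xi/\sqrt\beta)$. It turns $\sqrt\beta\,\e^{\beta e_0}K$ into the operator $T_\beta$ with kernel
\[
T_\beta(\xi,\zeta)=\exp\Bigl(-\beta\Bigl[H\Bigl(a+\frac\xi{\sqrt\beta},a+\frac\zeta{\sqrt\beta}\Bigr)-e_0\Bigr]\Bigr),
\]
set to zero when an argument of $H$ is outside $(\rhc,R]$. Since $\rhc<a<R$, Taylor's formula shows that these kernels converge pointwise to a strictly positive Gaussian kernel $T_\infty$. By \eqref{eq:quad} they are bounded by $\e^{-c(\xi^2+\zeta^2)}$. So they converge in $L^2(\R^2)$, and $T_\beta\to T_\infty$ in operator norm.

Apply (PF) to $T_\infty$, and then (PT). We find that $\|T_\beta\|\to\|T_\infty\|>0$, that the second largest modulus of an eigenvalue has a smaller limit, and that $\psi_\beta$ converges in $L^2(\R)$ to the strictly positive eigenfunction of $T_\infty$. The last fact gives the positive limit of $\int_{-1}^1\psi_\beta$.
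\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:surf}]
Lemma~\ref{lem:gap} gives $\lambda=\e^{-\beta e_0+o(\beta)}$. It remains to show that $\beta^{-1}\log\eps^2\to-\es$.

For even $k$ the operator $K^{k-2}$ is positive semidefinite, so $\lambda^k\eps^2\le Q_k^{(R)}\le R^{k-1}\e^{-\beta E_k}$. Hence
\[
\limsup_{\beta\to\infty}\beta^{-1}\log\eps^2\le-(E_k-ke_0).
\]
For the lower bound take $z^{(k)}$ from Lemma~\ref{lem:energy}, with $z_j^{(k)}=a$, and write
\[
\lambda^k\eps^2=\la K^{j-1}\phi,\psi\ra\,\la\psi,K^{k-1-j}\phi\ra .
\]
The right-hand side is an integral of $\psi(x)\psi(x')\e^{-\beta V}$ over the $k$ variables $z_1,\dots,z_{j-1},x$ and $x',z_{j+1},\dots,z_{k-1}$. The function $V$ is continuous and independent of $\beta$. It equals $U_k(z^{(k)})$ when $x=x'=a$ and $z_i=z_i^{(k)}$ for $i\ne j$. Restrict each variable to within $\beta^{-1/2}$ of this point. By Lemma~\ref{lem:gap} this costs only a power of $\beta$, so
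\[
\liminf_{\beta\to\infty}\beta^{-1}\log\eps^2\ge-\bigl(U_k(z^{(k)})-ke_0\bigr).
\]
Let $k\to\infty$ in both bounds.
\end{proof}

From now on $o(\cdot)$ refers to $\beta\to\infty$ unless we say otherwise. Since $\kappa(R)<\es/2<|e_0|$, Proposition~\ref{prop:surf} shows that
\begin{equation}\label{eq:scales}
\eps\,\e^{\beta\kappa(R)}\quad\text{and}\quad\e^{\beta e_0}/\eps\quad\text{tend to zero exponentially fast in }\beta.
\end{equation}
The next estimate takes the place of \cite[Theorem~5.7]{JKST2}.

\begin{lemma}\label{lem:sum}
$\sum_{k\ge1}\bigl|\lambda^{-k}Q_k^{(R)}-\eps^2\bigr|=o(\eps)$.
\end{lemma}

\begin{proof}
The term $k=1$ is at most $\lambda^{-1}+\eps^2$. By \eqref{eq:QK}, \eqref{eq:identify} and Lemma~\ref{lem:gap}, the term $k\ge2$ is at most $\theta^{k-2}\lambda^{-2}\|\phi\|^2$, and $\|\phi\|^2\le R\,\e^{-\beta v(z_{\max})}\le R\,\e^{-\beta e_0}$. So the sum is at most $\eps^2+\e^{\beta e_0+o(\beta)}$, which is $o(\eps)$ by \eqref{eq:scales}.
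\end{proof}

\section{Constant-pressure ensemble}\label{sec:pressure}

\subsection{Weights of clusters and cracks}
Fix $\sigma,\tau>0$, independent of $\beta$. Let $D_k(z)=\sum_{j=1}^{k-1}(z_j-a)$ be the elongation of a chain of $k$ atoms. For $k\in\N$ and $y\ge0$ define
\[
w(k)=\frac{\e^{-\tau\eps k}}{\eps\lambda^k}\int_{[0,R]^{k-1}}\e^{-\beta U_k-\sigma\eps D_k}\dd z,\qquad
\widehat w(y)=\eps\,\e^{\beta\kappa(R+y)-\sigma\eps(R+y-a)},
\]
where the integral is $1$ for $k=1$.

\begin{lemma}\label{lem:weights}
As $\beta\to\infty$,
\[
\sum_{k\ge1}\bigl|w(k)-\eps\e^{-\tau\eps k}\bigr|\to0,\qquad\int_0^\infty\bigl|\widehat w(y)-\eps\e^{-\sigma\eps y}\bigr|\dd y\to0 .
\]
\end{lemma}

\begin{proof}
Since $\e^x-1\le x\e^x$, the integral is at most
\[
\eps\beta\,\e^{\beta\kappa(R)}\int_R^\infty\kappa(r)\dd r+\eps(R-a),
\]
which tends to zero by \eqref{eq:scales}.

Let $w_0(k)=\eps^{-1}\lambda^{-k}\e^{-\tau\eps k}Q_k^{(R)}$. By Lemma~\ref{lem:sum}, the first claim holds with $w_0$ in place of $w$. To estimate $\sum_k|w(k)-w_0(k)|$, fix $\eta\in(0,\tau/\sigma)$ and split each integral according to the size of $|D_k|$.

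Where $|D_k|\le\eta k$ we have $|\e^{-\sigma\eps D_k}-1|\le\e^{\sigma\eta\eps k}-1$. By Lemma~\ref{lem:sum} again, these configurations contribute at most
\[
\sum_{k\ge1}\frac{Q_k^{(R)}}{\eps\lambda^k}\bigl(\e^{-(\tau-\sigma\eta)\eps k}-\e^{-\tau\eps k}\bigr)=\frac1{\tau-\sigma\eta}-\frac1\tau+o(1).
\]
Where $|D_k|>\eta k$, the Cauchy-Schwarz inequality and \eqref{eq:coercive} give $U_k\ge(k-1)e_0+c\eta^2k$. Also $|\e^{-\sigma\eps D_k}-1|\le\e^{\sigma\eps Rk}\le2^k$ for large $\beta$. These configurations contribute at most
\[
\frac{\e^{\beta e_0}}{R\,\eps}\sum_{k\ge1}\Bigl(\frac{2R\,\e^{-c\eta^2\beta}}{\lambda\,\e^{\beta e_0}}\Bigr)^k,
\]
which tends to zero by Lemma~\ref{lem:gap} and \eqref{eq:scales}. Now let $\eta\to0$.
\end{proof}

\subsection{Sum over clusters and cracks}
For measurable functions $F\colon\N\to[-1,1]$ and $G\colon[0,\infty)\to[-1,1]$ put
\[
S_N=\sum_{i=1}^{M_N}F(k_i)+\sum_{i=1}^{M_N-1}G(y_i),\qquad
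X_N(F,G)=\frac{\e^{-\tau\eps N}}{\lambda^N}\int_{\R_+^{N-1}}\e^{-\beta U_N-\sigma\eps D_N+S_N}\dd z,
\]
and
\[
\mu(F)=\sum_{k\ge1}w(k)\e^{F(k)},\qquad\widehat\mu(G)=\int_0^\infty\widehat w(y)\e^{G(y)}\dd y .
\]
By Lemma~\ref{lem:weights}, $\mu(0)\to1/\tau$ and $\widehat\mu(0)\to1/\sigma$.

The energy $U_N$ is the sum of the energies of the clusters and of the terms that contain a crack. The latter add up to a number between $-\sum_i\kappa(R+y_i)$ and $0$. Use the lower bound and fix the cluster sizes. The integral then factorizes: a cluster of size $k$ gives $\eps w(k)\e^{F(k)}$, and a crack gives $\widehat\mu(G)/\eps$. Therefore
\begin{equation}\label{eq:necklace}
X_N(F,G)\le\eps\sum_{n=1}^N\widehat\mu(G)^{n-1}\sum_{k_1+\dots+k_n=N}\ \prod_{i=1}^nw(k_i)\e^{F(k_i)}.
\end{equation}
For $F=G=0$, the upper bound $0$ gives the reverse inequality with $\widehat\mu(0)$ replaced by $\sigma^{-1}\e^{-\sigma\eps(R-a)}$, which also tends to $1/\sigma$.

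\subsection{Gibbs free energy}

\begin{prop}\label{prop:gibbs}
For every $\sigma>0$, as $\beta\to\infty$,
\[
\Gamma_\beta(\sigma):=\frac\beta\eps\Bigl(g\bigl(\beta,\sigma\eps/\beta\bigr)-e_0^{(R)}(\beta)\Bigr)-\sigma a\ \longrightarrow\ -\frac1\sigma .
\]
\end{prop}

\begin{proof}
By the definitions of $g$ and $X_N$ and by \eqref{eq:identify},
\[
\lim_{N\to\infty}\frac1N\log X_N(0,0)=-\eps\bigl(\tau+\Gamma_\beta(\sigma)\bigr).
\]
Sum \eqref{eq:necklace} and its reverse over $N$. This places $\sum_NX_N(0,0)$ between two geometric series, whose ratios both tend to $1/(\sigma\tau)$ as $\beta\to\infty$. If $\tau>1/\sigma$, the sum is finite for large $\beta$, so $\Gamma_\beta(\sigma)\ge-\tau$. If $\tau<1/\sigma$, it is infinite for large $\beta$, so $\Gamma_\beta(\sigma)\le-\tau$.
\end{proof}

\section{Canonical ensemble}\label{sec:canonical}

\subsection{Proof of Theorem~\ref{thm:fe}}
(a) By Lemma~\ref{lem:H}, $W'$ is strictly increasing on $[z_{\min},a]$ and $W'(a)=0$. Choose $\ell^*\in(z_{\min},a)$ with $-W'(\ell^*)<p^*$. Let $\ell\in(\ell^*,a)$ and $p=-W'(\ell)\in(0,p^*)$. Then $(\ell,\ell)$ is a critical point of $H_p$ in the square where $H_p$ is convex, so it is the global minimizer. On chains of length $\ell N$, \eqref{eq:UH} therefore gives
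\[
U_N+p\ell N\ge(N-1)\bigl(W(\ell)+p\ell\bigr).
\]
The domain of integration has volume $(\ell N)^{N-2}/(N-2)!$, so $f(\beta,\ell)\ge W(\ell)-\beta^{-1}\log(\e\ell)$.

Conversely, restrict $z_1,\dots,z_{N-2}$ to $[\ell-2\eta,\ell-\eta]$ with $\eta>0$ small. Then $z_{N-1}\ge\eta N$, and \eqref{eq:last} gives $f(\beta,\ell)\le W(\ell)+O(\eta)-\beta^{-1}\log\eta$. Thus $f(\beta,\cdot)\to W$ on $(\ell^*,a)$. These functions are convex and differentiable, so their derivatives converge too.

(b) By Lemma~\ref{lem:equiv},
\[
\frac\beta\eps\bigl(f(\beta,\ell)-e_0^{(R)}(\beta)\bigr)=\max_{\sigma>0}\bigl(\Gamma_\beta(\sigma)-\sigma(\ell-a)\bigr),
\]
and the maximizer is $\beta p(\beta,\ell)/\eps$. The functions being maximized are concave. By Proposition~\ref{prop:gibbs} they converge pointwise, hence locally uniformly, to $-1/\sigma-\sigma(\ell-a)$. This limit has the unique maximizer $1/\sqrt{\ell-a}$ and the maximum $-2\sqrt{\ell-a}$. By concavity, the maximizers and the maxima converge to these values. \qed

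\subsection{Proof of Theorem~\ref{thm:main}}
Fix $\ell>a$ and take $\sigma=1/\sqrt{\ell-a}$. By Theorem~\ref{thm:fe}(b),
\begin{equation}\label{eq:asy}
\beta p(\beta,\ell)\sim\sigma\eps,\qquad q\sim\eps/\sigma,\qquad\e^{-\beta f(\beta,\ell)}=\lambda\,\e^{2\eps/\sigma+o(\eps)} .
\end{equation}
Write $\P$ for $\P^{(\beta)}_{N,\ell N}$ and $\E$ for its expectation. All three estimates come from one bound.

\begin{lemma}\label{lem:moment}
Fix $\tau>0$. There are numbers $\eta_\beta\to0$ with the following property. For large $\beta$, all $N\ge N_0(\beta)$, and all $F,G$ with $\mu(F)\widehat\mu(G)\le1$,
\[
\E\bigl[\e^{S_N}\bigr]\le\exp\bigl(Nq(\sigma\tau-1+\eta_\beta)\bigr).
\]
\end{lemma}

\begin{proof}
Removing the last atom either shortens the last cluster or removes one cluster and one crack. So $S_N(z)\le S_{N-1}(z')+2$. On chains of length $\ell N$ we also have $D_{N-1}(z')\le(\ell-a)N+2a$. Use these bounds and \eqref{eq:last}, and extend the integration to all $z'\in\R_+^{N-2}$. This gives
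\[
Z_N(\beta,\ell N)\,\E\bigl[\e^{S_N}\bigr]\le C_\beta\,\bigl(\lambda\,\e^{\tau\eps+\sigma\eps(\ell-a)}\bigr)^N X_{N-1}(F,G),
\]
with $C_\beta$ independent of $N$, $F$ and $G$. By \eqref{eq:necklace},
\[
X_{N-1}(F,G)\le\eps\sum_{n=1}^{N-1}\mu(F)^n\,\widehat\mu(G)^{n-1}\le\eps N\mu(F)\le\e\,\eps N\mu(0).
\]
Now divide by $Z_N(\beta,\ell N)$, whose $N$-th root tends to $\e^{-\beta f(\beta,\ell)}$. By \eqref{eq:asy} and $\sigma(\ell-a)=1/\sigma$, the resulting bound does not depend on $F,G$ and has exponential rate $\eps(\tau-1/\sigma+o(1))=q(\sigma\tau-1+o(1))$ in $N$.
\end{proof}

\emph{Step 1: the number of clusters.}
Let $t=\pm\delta/2$, and take $F\equiv t$, $G\equiv0$ and $\tau=(1+t+t^2)/\sigma$. Then $\mu(F)\widehat\mu(G)\to\e^t/(1+t+t^2)<1$. So Lemma~\ref{lem:moment} gives $\E[\e^{tM_N}]\le\exp(Nq(t+t^2+\eta_\beta))$. On the event $\pm(M_N/N-q)\ge q\delta$ we have $tM_N\ge Nq(t+2t^2)$. By Markov's inequality,
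\begin{equation}\label{eq:step1}
\limsup_{N\to\infty}\frac1N\log\P\Bigl(\Bigl|\frac{M_N}N-q\Bigr|\ge q\delta\Bigr)\le-q\Bigl(\frac{\delta^2}4-o(1)\Bigr).
\end{equation}
This proves \eqref{eq:main1}.

\emph{Step 2: one set at a time.}
Take $\tau=1/\sigma$ and $t=\delta/2$. By \eqref{eq:asy}, the weights $\tau\eps\e^{-\tau\eps k}$ are within $o(1)$ of those of $\gamma$ in $\ell^1$, and $\sigma\eps\e^{-\sigma\eps y}$ is within $o(1)$ of the density of $\widehat\gamma$ in $L^1$. (Rescale by $\eps$ and use dominated convergence.) Since $\sigma\tau=1$, Lemma~\ref{lem:weights} gives, uniformly in $F$ and $G$,
\begin{equation}\label{eq:product}
\mu(F)\widehat\mu(G)=\int\e^F\dd\gamma\int\e^G\dd\widehat\gamma+o(1).
\end{equation}
For $A\subset\N$ choose
\[
F=t\bigl(\one_A-\gamma(A)\bigr)-t^2/2,\qquad G\equiv0 .
\]
Since $\e^x\le1+x+x^2$ for $|x|\le1$, we have $\int\e^F\dd\gamma\le\e^{-t^2/2}(1+t^2/4)\le\e^{-t^2/4}$. By \eqref{eq:product}, Lemma~\ref{lem:moment} applies for large $\beta$ to all $A$ at once, and gives $\E[\e^{S_N}]\le\e^{Nq\eta_\beta}$.

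If $\nu_N(A)\ge\gamma(A)+t$ and $M_N>Nq/2$, then $S_N\ge(Nq/2-1)t^2/2$. Bound the probability of this event by Markov's inequality, and that of $M_N\le Nq/2$ by \eqref{eq:step1} with $1/2$ in place of $\delta$. For large $\beta$ we obtain
\begin{equation}\label{eq:step2}
\limsup_{N\to\infty}\frac1N\log\sup_A\P\Bigl(\nu_N(A)\ge\gamma(A)+\frac\delta2\Bigr)\le-q\Bigl(\frac{\delta^2}{16}-o(1)\Bigr)\le-\frac{q\delta^2}{20}.
\end{equation}
For Borel sets $A\subset[0,\infty)$, choose instead $F\equiv0$ and $G=t(\one_A-\widehat\gamma(A))-t^2/2$. The same lines give \eqref{eq:step2} for $\widehat\nu_N$ and $\widehat\gamma$. Applying this to $A$ and to its complement proves the last sentence of the theorem.

\emph{Step 3: total variation.}
Fix $\beta$ so large that both versions of \eqref{eq:step2} hold, and let $\mathcal P$ be a countable Borel partition. Choose finitely many cells whose total $\widehat\gamma$-mass is at least $1-\delta/2$. Then
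\[
\|\widehat\nu_N-\widehat\gamma\|_{\mathcal P}=\sum_{P\in\mathcal P}\bigl(\widehat\gamma(P)-\widehat\nu_N(P)\bigr)^+\le\frac\delta2+\max_B\bigl(\widehat\nu_N(B^{\mathrm c})-\widehat\gamma(B^{\mathrm c})\bigr),
\]
where $B$ runs over the unions of the chosen cells. The number of these sets is finite and independent of $N$. So a union bound and \eqref{eq:step2} give \eqref{eq:main3}. The same argument for $\nu_N$ and $\gamma$, with the partition of $\N$ into points, gives \eqref{eq:main2}. \qed

\appendix
\section{Proof of Lemma~\ref{lem:equiv}}\label{app}

Here $\beta$ is fixed and we write $g(p)=g(\beta,p)$. Since $H$ is bounded below, the kernel $\e^{-\beta H_p}$ is square integrable on $(\rhc,\infty)^2$ and defines an operator $K_p$ that is analytic in $p>0$. As in \eqref{eq:QK}, $Q_N(\beta,p)=\la\phi_p,K_p^{N-2}\phi_p\ra$ with $\phi_p(x)=\e^{-\beta(v(x)+px)/2}$. By (PF) and (PT), $g(p)=-\beta^{-1}\log\|K_p\|$ exists and is analytic. It is concave by H\"older's inequality.

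Restricting all spacings to $[R,\infty)$ gives $g(p)\le pR+\beta^{-1}\log(\beta p)$, which tends to $-\infty$ as $p\searrow0$. So $g'(0+)=\infty$, and $g$, being analytic and not affine, is strictly concave. Restricting all spacings to a compact subinterval of $(\rhc,r]$ gives $g(p)\le C_r+pr$ for every $r>\rhc$, so $g'(\infty)\le\rhc$. Hence for each $\ell>\rhc$ there is a unique $p$ with $g'(p)=\ell$. It maximizes $g(p)-p\ell$, and the maximum is a convex, differentiable function of $\ell$ with derivative $-p$.

It remains to identify the maximum with $f(\beta,\ell)$. The first bound in \eqref{eq:last} gives
\[
Z_N(\beta,\ell N)\le\e^{-2\beta v(z_{\max})+\beta p\ell N}\,Q_{N-1}(\beta,p).
\]
For the converse take $p'>p$ and $\ell'=g'(p')<\ell$. Consider the probability measure given by the normalized integrand of $Q_{N-1}(\beta,p')$. Since $g$ is differentiable at $p'$, the exponential Markov inequality shows that $(z_1+\dots+z_{N-2})/N\to\ell'$ in probability. For such configurations $z_{N-1}=\ell N-z_1-\dots-z_{N-2}$ exceeds $z_{\max}$. So the second bound in \eqref{eq:last} gives, as $N\to\infty$,
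\[
Z_N(\beta,\ell N)\ge\e^{\beta p'\ell'N-o(N)}\,Q_{N-1}(\beta,p').
\]
Let $N\to\infty$ and then $p'\searrow p$. \qed

\end{document}
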